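\documentclass[pra,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\def\bra#1{\mathinner{\langle{#1}|}}
\def\ket#1{\mathinner{|{#1}\rangle}}
\newcommand{\ii}{\text{i}}
\newcommand{\ee}{\text{e}}

\begin{document}
\title{Globally controlled gates with exponentially small error on dipole-coupled decoherence-free qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that spontaneous emission need not limit the size of a quantum computation performed with dipole-coupled two-level qubits in free space. Logical qubits are encoded in a stack of $L$ rings, each made of $N$ physical qubits with separation $\xi/k_0$. All gates are selected by one global parameter, the gradient of a Stark shift. Starting from the master equation, with every pairwise coupling retained, we prove that each gate of a universal set has error at most $L^9(C\xi)^{(N+3)/2}$, provided $\xi^2\ln N$ is below a constant. A circuit of $M$ gates then needs $O(\log M)$ physical qubits per logical qubit, polynomial time, and no error correction. We also prove that no sequence of ring-uniform level shifts on four rings produces a logical Bell state with infidelity below $(c\xi)^{N/2+9}$. Here $C$ and $c$ are absolute constants.
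\end{abstract}
\maketitle

\section{Introduction}
Qubits that share an environment can store information in collective states that the environment does not disturb. Such decoherence-free subsystems (DFSs) support universal computation when the qubits occupy a single point~\cite{Kem01}. At nonzero separation in free space no excited state is exactly dark~\cite{Kar07}. The usefulness of a DFS then depends on how small the error of a gate can be made.

Previous work includes Brooke~\cite{Bro07}, who encoded one logical qubit in three dipole-coupled qubits and rotated it with global laser fields. At separation $\xi\equiv k_0r=0.15$, with $k_0$ the resonant wave number, the calculated fidelity was $0.986$, assuming no emission. The closest later work is by Rusconi, Shi, and Cirac~\cite{Rus21}. They obtained a universal gate set from the blockade of subradiant modes in parallel chains of $N$ atoms. The decay contribution to their two-qubit error scales as $(\xi/N)^3$. Shah \emph{et al}.~\cite{Sha24} simulated gates on three-level impurities in a planar array. In a waveguide, the DFS gates of Ref.~\cite{Pau16} have an error proportional to the inverse square root of the Purcell factor.

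Rings are better memories than chains: one excitation can live for a time exponential in $N$~\cite{Ase17}, and can be passed between rings with little loss~\cite{Mor19,Sch23}. However, an entangling gate requires two excitations to interact, and their interaction scatters them into bright modes~\cite{Ase17,Rus21}. To our knowledge, no entangling gate for these arrays has been shown to inherit the exponential protection.

In this paper we construct a processor in which every gate does. It consists of $L$ rings and encodes $L/2$ logical qubits. There are absolute constants $c_0$ and $C$ such that, for every even $N\ge4$, every even $L$, and
\begin{align}
\label{eq:cond}
\xi^2\ln N\le c_0,
\end{align}
any logical rotation, and the controlled-phase (CPHASE) gate between neighbors, can be performed with error
\begin{align}
\label{eq:main}
\eta\le L^9(C\xi)^{(N+3)/2}.
\end{align}
When this bound is below one, the gate takes a time of at most $\gamma^{-1}C^N\xi^{-(N-3)/2}$, where $\gamma$ is the decay rate of one qubit. The order of the error in $\xi$ can therefore be made as high as desired.

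The proof rests on an energy gap that separates the dark states of the whole stack from all other many-body states. Several ingredients are borrowed. Protection of a DFS by a gap was proposed in Ref.~\cite{Bac01}, and blockade of a collective mode in Refs.~\cite{Rus21,Blo20}. Switching a fixed coupling by detuning is standard~\cite{Ben03}, and Ref.~\cite{Rus21} suggests field gradients for this purpose. The encoded universality of the $XY$ interaction is also known~\cite{XY}.

In Sec.~\ref{sec:sys} we define the encoding, establish the gap, and reduce the master equation to a lossless spin model. Preparation, rotation, and read out are treated in Secs.~\ref{sec:prep}--\ref{sec:read}. In Sec.~\ref{sec:two} we construct the CPHASE gate, count the resources for a circuit, and show that the exponent $N/2$ cannot be improved for these rings and controls.

\section{Physical system}
\label{sec:sys}
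We set $\hbar=k_0=1$. The symbols $c$ and $C$ denote positive absolute constants that may change from line to line. We take $c_0$ small enough for every step below, so in particular $\xi$ is small.

\subsection{Model and encoding}
Each ring holds $N=2m$ identical qubits, with resonant frequency $\omega_0$ and dipoles along the common axis $z$. Qubit $j$ of ring $a=1,\dots,L$ has radius $R$, azimuth $\phi_j=2\pi j/N$, and height $aD$, where
\begin{align}
\label{eq:geom}
\xi=2R\sin\frac{\pi}{N},\qquad D=\frac{R}{\sqrt\xi}.
\end{align}
Thus $N\xi/2\pi\le R\le N\xi/4\sqrt2$, and $\xi$ is the smallest separation in the array.

We use the same Born-Markov master equation~\cite{Leh70} as Ref.~\cite{Bro07},
\begin{align}
\label{eq:me}
\dot\rho&=-\ii(H\rho-\rho H^\dagger)+\sum_{ij}\gamma_{ij}\sigma_{j-}\rho\,\sigma_{i+},\\
H&=\sum_{ij}\Xi_{ij}\sigma_{i+}\sigma_{j-}+B,\qquad B=\sum_a\beta_a\hat n_a.\nonumber
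\end{align}
Here $i,j$ run over all qubits, $\hat n_a$ counts the excitations in ring $a$, $\Xi_{ii}=-\ii\gamma/2$, and $\gamma_{ij}=-2\,\text{Im}\,\Xi_{ij}$. For two qubits at distance $r$ and angle $\alpha$ to the axis,
\begin{align}
\label{eq:xi}
\Xi&=-\frac{3\gamma}{4}(1+\partial_z^2)\frac{\ee^{\ii r}}{r}\\
&=-\frac{3\gamma}{4}\frac{\ee^{\ii r}}{r^3}\left[r^2\sin^2\alpha-(1-\ii r)(1-3\cos^2\alpha)\right].\nonumber
\end{align}
The level shifts come from a Stark field with a fixed cubic profile along the axis and an adjustable uniform gradient:
\begin{align}
\label{eq:beta}
\beta_a=\nu\,(a^3+3L^2a^2-ga).
\end{align}
The frequency $\nu$ is fixed in Eq.~\eqref{eq:nu}. The integer $g\in[0,9L^3]$ is the only quantity varied during a computation.

Define $S^+_{a\ell}=N^{-1/2}\sum_j\ee^{\ii\ell\phi_j}\sigma_{aj+}$, with $\ell$ taken modulo $N$. By rotational symmetry,
\begin{align}
H=\sum_\ell\sum_{ab}\Big(\Delta^{(\ell)}_{ab}-\frac{\ii}{2}\gamma^{(\ell)}_{ab}\Big)S^+_{a\ell}S^-_{b\ell}+B,
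\end{align}
where $\Delta^{(\ell)}$ and $\gamma^{(\ell)}$ are real symmetric matrices, even in $\ell$. We write $E_\ell=\Delta^{(\ell)}_{aa}$, $\gamma_d=\gamma^{(m)}_{aa}$, and $w_{ab}=\Delta^{(m)}_{ab}$ for $a\ne b$.

Let $\ket0$ be the ground state of a ring, and let $\ket1=S^+_{am}\ket0$ be the state whose amplitudes alternate in sign. Let $P$ project each ring onto these two states, and put $s_a^\pm=PS^\pm_{am}P$. Logical qubit $k$ occupies rings $2k-1$ and $2k$:
\begin{align}
\ket0_L=\ket{10},\qquad\ket1_L=\ket{01}.
\end{align}
All code states have the same excitation number and are annihilated by $\sum_i\sigma_{i-}$. They are therefore lowest-weight states of one total spin, and lie in a strong-collective DFS~\cite{Kem01}.

The no-jump propagator $\mathcal U$ generated by $H$ is a contraction. For an ideal gate $V$ that commutes with $P$, we define the error as $\eta=\|(\mathcal U-V)P\|$. These errors are subadditive under composition. The solution of Eq.~\eqref{eq:me} is the no-jump term plus a positive operator, whose trace is at most $2\eta$. Hence the trace distance from the ideal output and the infidelity are both at most $2\eta$. This includes emission, and holds for inputs entangled with a reference system.

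\subsection{Linewidth and coupling}
With $w\equiv\gamma\xi^{(N-3)/2}$, we show that
\begin{align}
\gamma_d&\le4N\gamma(\xi/2)^N,\label{eq:gd}\\
|w_{ab}|&\le C^Nw\quad\text{for all }a\ne b,\label{eq:wup}\\
|w_{ab}|&\ge c^Nw\quad\text{for }|a-b|=1,2.\label{eq:wlow}
\end{align}

Sommerfeld's integral and Graf's addition theorem~\cite{Wat44} give, for $z=|a-b|D>0$,
\begin{align}
\label{eq:som}
\Delta^{(\ell)}_{ab}-\frac{\ii}{2}\gamma^{(\ell)}_{ab}=-\frac{3\gamma N}{4}\int_0^\infty\!\frac{q^3}{\kappa}\ee^{-\kappa z}A_\ell(qR)\,dq.
\end{align}
Here $A_\ell(x)=\sum_{n\equiv\ell}J_n(x)^2$, where $J_n$ is a Bessel function and congruences are modulo $N$. Also, $\kappa=\sqrt{q^2-1}$ for $q>1$ and $\kappa=-\ii\sqrt{1-q^2}$ for $q<1$. The imaginary part, which extends by continuity to $a=b$, is
\begin{align}
\label{eq:gam}
\gamma^{(\ell)}_{ab}=\frac{3\gamma N}{4}\int_{-1}^1 q^2A_\ell(qR)\,\ee^{\ii\mu(a-b)D}d\mu,
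\end{align}
with $q^2=1-\mu^2$.

We need two bounds on Bessel functions. The first follows from $|J_n(x)|\le(\ee x/2n)^n$ and $A_m\le1$:
\begin{align}
\label{eq:Aup}
A_m(x)\le4(\ee x/N)^N\qquad(x\ge0).
\end{align}
For the second we use $J_n(x)=\frac{(x/2)^n}{n!}\prod_k(1-x^2/j_{n,k}^2)$. The zeros satisfy $j_{n,k}>n+1$ and $\sum_kj_{n,k}^{-2}=1/[4(n+1)]$. For $0\le x\le(n+1)/2$ the product is therefore at least $\ee^{-(n+1)/8}$, so
\begin{align}
\label{eq:Jlow}
J_n(x)\ge\frac12\left[\frac{x}{3(n+1)}\right]^n.
\end{align}

Equations~\eqref{eq:gam} and \eqref{eq:Aup} give Eq.~\eqref{eq:gd}. For $\ell=m$, the range $q<1$ contributes at most $\gamma_d/2$ to the modulus of Eq.~\eqref{eq:som}. Thus $|w_{ab}+I(z)|\le\gamma_d/2$, where
\begin{align}
I(z)=\frac{3\gamma N}{4}\int_0^\infty q^2\ee^{-\kappa z}A_m(qR)\,d\kappa
\end{align}
is positive and decreasing. Using Eq.~\eqref{eq:Aup} and $q\le1+\kappa$,
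\begin{align}
I(D)\le3\gamma N\Big(\frac{\ee R}{N}\Big)^N\frac{\ee^D(N+2)!}{D^{N+3}}\le C^Nw.
\end{align}
To bound $I(2D)$ from below, keep only $m\le\kappa D\le m+1$. There $m\sqrt\xi\le qR\le(m+1)/2$, so Eq.~\eqref{eq:Jlow} gives $A_m\ge c^N\xi^{N/2}$. Also $\ee^{-2\kappa D}\ge\ee^{-N-2}$ and $\int q^2d\kappa\ge m^2/D^3$. Hence $I(2D)\ge c^Nw$, which exceeds $\gamma_d$ for small $\xi$. This proves Eqs.~\eqref{eq:wup} and \eqref{eq:wlow}.

\subsection{Energy gap}
We first show that, as $L\times L$ matrices,
\begin{align}
\label{eq:gap1}
\Delta^{(\ell)}-E_m\ge u\equiv\frac{c\gamma}{N^2\xi^3}\qquad(\ell\ne m).
\end{align}
It is enough to take $0\le\ell<m$. With $x_j=2R\sin(\pi j/N)$,
\begin{align}
E_\ell&=\frac{3\gamma}{4}\sum_{j=1}^{N-1}f(x_j)\cos\ell\phi_j,\\
f(x)&=\frac{\cos x+x\sin x-x^2\cos x}{x^3}=\frac1{x^3}+\frac{v(x)}{x^2},\nonumber
\end{align}
where $v(x)=\sum_{p\ge1}(-1)^p(2p-1)^2x^{2p-1}/(2p)!$. Taking a second difference in $\ell$ multiplies each term by $-x_j^2/R^2$, so
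\begin{align}
\label{eq:d2}
E_{\ell+1}-2E_\ell+E_{\ell-1}=-\frac{3\gamma}{8R^3}\Big(\Sigma_\ell+2NR\sum_{n\equiv\ell}v_n\Big).
\end{align}
Here $\Sigma_\ell=\sum_{j=1}^{N-1}\cos\ell\phi_j/\sin(\pi j/N)$. The $v_n$ are the Fourier coefficients of $v(2R|\sin\frac\phi2|)$, which vanishes at $\phi=0$.

Since $1/\sin(\pi j/N)$ is convex in $j$, the alternating sum obeys $\Sigma_m\le-1/\sin(\pi/N)\le-N/\pi$. Direct summation gives
\begin{align}
\label{eq:cot}
\Sigma_\ell-\Sigma_{\ell+1}=2\cot\frac{(2\ell+1)\pi}{2N}.
\end{align}
By convexity of the tangent, $\Sigma_{m-t}-\Sigma_m\le\frac{2N}{\pi}\ln\sec\frac{\pi t}{N}$. Therefore $\Sigma_\ell\le-N/5$ for $N/3\le\ell\le m$.

The $n$th Fourier coefficient of $|2\sin\frac\phi2|^{2p-1}$ is $(-1)^p(2p-1)!/[\pi\Pi_p(n)]$, where $\Pi_p(n)=\prod_{i=1}^p[n^2-(i-\frac12)^2]$. Thus
\begin{align}
Rv_n=\frac1\pi\sum_{p\ge1}\frac{(2p-1)^2}{2p}\frac{R^{2p}}{\Pi_p(n)}.
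\end{align}
For $n\ge1$, concavity of the logarithm between consecutive integers gives
\begin{align}
\ln|\Pi_p(n)|&\ge\int_{-p}^p\ln|n+s|\,ds\\
&\ge2p\ln n+\int_0^p\ln\Big|1-\frac sn\Big|\,ds\ge2p\ln\frac n{\ee}.\nonumber
\end{align}
Hence $|Rv_n|\le CR^2/n^2$ for $|n|\ge N/3$. For $N/3\le\ell\le m$, the second term in the parentheses of Eq.~\eqref{eq:d2} is then at most $CN\xi^2$ in modulus, and the second difference is at least $c\gamma/(N^2\xi^3)$. Summing twice and using $E_{m+1}=E_{m-1}$,
\begin{align}
\label{eq:edge}
E_{m-t}-E_m\ge\frac{c\gamma t^2}{N^2\xi^3},\qquad1\le t\le\lfloor N/6\rfloor+1.
\end{align}

For $\ell<N/3$, compare with the energies $E^0_\ell$ obtained from $f=x^{-3}$. These also obey Eq.~\eqref{eq:edge}. By Eqs.~\eqref{eq:d2} and \eqref{eq:cot}, the differences $d_\ell=E^0_\ell-E^0_{\ell+1}$ form a concave sequence for $-1\le\ell\le m$. Since $d_{-1}=-d_0$ and $d_m=-d_{m-1}$, they are nonnegative for $0\le\ell<m$. Thus $E^0_\ell-E^0_m\ge c\gamma/\xi^3$ for $\ell<N/3$. Moreover $|f(x)-x^{-3}|\le3/(2x)$, so $|E_\ell-E^0_\ell|\le C\gamma\xi^{-1}\ln N$ for all $\ell$. Condition~\eqref{eq:cond} now gives
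\begin{align}
\label{eq:far}
E_\ell-E_m\ge c\gamma/\xi^3\qquad(\ell<N/3).
\end{align}

It remains to include the coupling between rings. For $z\ge D$, regard $\Xi$ as a function of $\phi$ through $r^2=z^2+4R^2\sin^2\frac\phi2$. In the strip $|\text{Im}\,\phi|\le1$ we have $|r^2-z^2|\le6R^2\le6\xi z^2$. So $\Xi$ is analytic there, $|\text{Im}\,r|\le6R\sqrt\xi$, and
\begin{align}
|\Xi|\le C\gamma\,\ee^{|\text{Im}\,r|}\left(R^2z^{-3}+z^{-2}+z^{-3}\right).
\end{align}
Summing over real angles $\phi_j$ and over rings gives $\sum_{b\ne a}|\Delta^{(\ell)}_{ab}|\le C\gamma\xi^{-3/2}$, uniformly in $L$. Moving the contour to the edge of the strip bounds the $n$th Fourier coefficient with an extra factor $\ee^{6R\sqrt\xi-|n|}$. For $N/3\le\ell\le m$ the row sum is therefore at most $C\gamma\xi^{-3/2}\ee^{-N/4}$. These sums are smaller than the bounds in Eqs.~\eqref{eq:far} and \eqref{eq:edge}, respectively, by a factor $C\xi^{3/2}$. Gershgorin's theorem gives Eq.~\eqref{eq:gap1}.

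We now pass to any number of excitations. In the frame rotating at $\omega_0+E_m$,
\begin{align}
\label{eq:split}
H=K+B+W-\frac{\ii}{2}\Gamma,
\end{align}
where
\begin{align}
K&=\sum_{\ell\ne m}\sum_{ab}\Big(\Delta^{(\ell)}_{ab}-E_m\delta_{ab}-\frac\ii2\gamma^{(\ell)}_{ab}\Big)S^+_{a\ell}S^-_{b\ell},\\
W&=\sum_{a\ne b}w_{ab}S^+_{am}S^-_{bm},\quad\Gamma=\sum_{ab}\gamma^{(m)}_{ab}S^+_{am}S^-_{bm}.\nonumber
\end{align}
Since $S^-_{a\ell}P=0$ for $\ell\ne m$, we have $KP=PK=0$. By Eq.~\eqref{eq:gap1}, the Hermitian part of $K$ is at least $u\sum_a(\hat n_a-S^+_{am}S^-_{am})$.

After a sign change on alternate sites, $\sqrt NS^+_{am}$ is the raising operator for the total spin of ring $a$. On a state with $k$ excitations and spin $N/2-r$,
\begin{align}
\hat n_a-S^+_{am}S^-_{am}=k-\frac{(k-r)(N-k-r+1)}{N}.
\end{align}
This equals $k(k-1)/N$ for $r=0$ and is at least one for $r\ge1$. It vanishes only on $\ket0$ and $\ket1$, and is otherwise at least $2/N$. Therefore
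\begin{align}
\label{eq:gap}
\tfrac12(K+K^\dagger)\ge U(1-P),\qquad U=2u/N.
\end{align}
The gap $U$ does not depend on the number of rings.

\subsection{Effective dynamics}
\label{sec:eff}
We choose
\begin{align}
\label{eq:nu}
\nu=\frac{U}{72NL^5},\qquad\tau=\frac{2\pi}{\nu}.
\end{align}
Then $\|B\|\le9\nu NL^5=U/8$ and $\ee^{-\ii B\tau}=1$. Equations~\eqref{eq:gd} and \eqref{eq:wup}, with $|\gamma^{(m)}_{ab}|\le\gamma_d$, give
\begin{align}
\label{eq:norms}
\|W\|\le L^2C^Nw,\qquad\|\Gamma\|\le NL^2\gamma_d.
\end{align}

The following estimate is a first-order Schrieffer-Wolff transformation~\cite{SW66} with its remainder bounded. It holds for any Hermitian $W$, and for any constant $\beta_a\in\nu\mathbb Z$ with $\|B\|\le U/4$. Put $W(s)=\ee^{\ii Bs}PWP\ee^{-\ii Bs}$, and let $\overline W=\tau^{-1}\int_0^\tau W(s)\,ds$ be the resonant part of $W$. Then
\begin{align}
\label{eq:red}
&\big\|\big(\ee^{-\ii Ht}-\ee^{-\ii(B+\overline W)t}\big)P\big\|\nonumber\\
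&\qquad\le\frac{4\|W\|}{\nu}+t\Big(\|\Gamma\|+\frac{4\|W\|^2}{\nu}\Big).
\end{align}

To see this, define
\begin{align}
X=&-\frac{\ii}{\tau}\int_0^\tau\Big(s-\frac\tau2\Big)W(s)\,ds\nonumber\\
&-\int_0^\infty\ee^{-s(K+B)}(1-P)WP\,\ee^{sB}\,ds.
\end{align}
The first integral has norm at most $\pi\|W\|/2\nu$. By Eq.~\eqref{eq:gap}, the second converges and has norm at most $2\|W\|/U$. So $\|X\|\le2\|W\|/\nu$. We may assume $2\|W\|/\nu\le1$, since otherwise Eq.~\eqref{eq:red} is trivial. Integration by parts gives $(K+B)X-XB=\overline W-WP$, and therefore
\begin{align}
&H(P+X)-(P+X)(B+\overline W)\nonumber\\
&\qquad=WX-X\overline W-\frac\ii2\Gamma(P+X).
\end{align}
The right side has norm at most $2\|W\|\|X\|+\|\Gamma\|$. Both propagators are contractions, so Duhamel's formula bounds $\ee^{-\ii Ht}(P+X)-(P+X)\ee^{-\ii(B+\overline W)t}$ by $t$ times this norm. Removing $X$ costs a further $2\|X\|$, which proves Eq.~\eqref{eq:red}.

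Every step of our protocols obeys Eq.~\eqref{eq:norms} and lasts a time $t\le C^N/w+\tau$. Then $\|W\|/\nu$ and $t\|\Gamma\|$ are both at most $L^7C^N\xi^{(N+3)/2}$, while $t\|W\|\le L^2C^N$ in the nontrivial case. So each step has an error of the form~\eqref{eq:main}. Rounding $t$ to a multiple of $\tau$ adds at most $\pi\|W\|/\nu$, which is of the same form. When the bound~\eqref{eq:main} is below one, $\tau\le C^N/w$, and this gives the stated gate time.

\section{Preparation}
\label{sec:prep}
We start from the ground state and set $g=0$. The whole stack is illuminated by one cylindrical wave, polarized along $z$, with amplitude proportional to $J_m(r_\perp)\cos m\phi$. Light with orbital angular momentum was proposed for addressing rings in Ref.~\cite{Jen18}. The field alternates in sign from qubit to qubit, and is nonzero there by Eq.~\eqref{eq:Jlow}.

To excite ring $b$, we tune the laser to $\omega_0+E_m+\beta_b$ and choose its amplitude so that, in the laser frame,
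\begin{align}
\beta_a\to\beta_a-\beta_b,\qquad W\to W+w\sum_a(S^+_{am}+S^-_{am}).
\end{align}
The assumptions of Sec.~\ref{sec:eff} still hold. The $\beta_a$ are distinct, so $\overline W=w(s_b^++s_b^-)$. We use the multiple of $\tau$ nearest to $\pi/2w$ as the duration, for which the change of frame is the identity. The pulse flips ring $b$, whatever the state of the other rings, with the error~\eqref{eq:main}. Flipping each odd ring prepares $\ket{0\cdots0}_L$.

\section{Logical qubit rotation}
\label{sec:rot}
The laser is off during the computation. From Eq.~\eqref{eq:beta},
\begin{align}
\beta_a-\beta_b&=\nu(a-b)(g_{ab}-g),\\
g_{ab}&=3L^2(a+b)+a^2+ab+b^2.\nonumber
\end{align}
For $a\ne b$ we have $0<a^2+ab+b^2<3L^2$. The integer $g_{ab}$ thus determines both $a+b$ and $ab$, and so identifies the pair. Setting $g=g_{ab}$ brings this pair alone into resonance, with $\overline W=w_{ab}(s_a^+s_b^-+\text{H.c.})$. Setting $g=0$ gives $\overline W=0$.

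We apply $g=0$ for a time $t_1\le\tau$, then $g=g_{ab}$ for a time $t_2\in\tau\mathbb Z$, and finally $g=0$ for a time $\tau-t_1$. Because $\ee^{-\ii B\tau}=1$, the effective evolution is
\begin{align}
\label{eq:G}
G_{ab}(\theta,\varphi)=\exp\!\big[-\ii\theta(\ee^{\ii\varphi}s_a^+s_b^-+\text{H.c.})\big],
\end{align}
with no phase left on the other rings. Here $\theta=|w_{ab}|t_2$ and $\varphi=\nu(a-b)g_{ab}t_1+\arg w_{ab}$. Every $\varphi$ is available. For $|a-b|\le2$, Eq.~\eqref{eq:wlow} shows that every $\theta\in[0,\pi]$ is reached, up to rounding, in a time at most $C^N/w$. By Sec.~\ref{sec:eff}, these gates have the error~\eqref{eq:main}.

On rings $2k-1$ and $2k$, Eq.~\eqref{eq:G} rotates logical qubit $k$ by $2\theta$ about an arbitrary equatorial axis. Three such rotations give any single-qubit gate. The full Hamiltonian conserves the excitation number, so a common fluctuation of the qubit frequencies has no effect, even during a gate.

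\section{State read out}
\label{sec:read}
A measurement of $\hat n_{2k}$ reads out logical qubit $k$, and does not need to resolve the qubits within a ring. One output bit can also be obtained with no spatial resolution. We flip ring $2k$ as in Sec.~\ref{sec:prep}. The total excitation number becomes $L/2+1$ for $\ket0_L$ and $L/2-1$ for $\ket1_L$. The matrix $(\gamma_{ij})$ is positive definite for distinct positions, so all excitations are eventually radiated, and counting the photons gives the bit. We assume ideal detection and do not bound its duration.

\section{Two-qubit operations and scalability}
\label{sec:two}
\subsection{Two-qubit operations}
Label the rings of two neighboring logical qubits $1,\dots,4$, and write $G_{ab}=G_{ab}(\pi/2,0)$. This gate exchanges $\ket{10}$ and $\ket{01}$ with a factor $-\ii$, and fixes $\ket{00}$ and $\ket{11}$. Applying $G_{23}$, $G_{12}$, $G_{13}$, and $G_{12}$ in that order transforms rings $1,2,3$ as
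\begin{align}
\ket{101}&\to\ii\ket{101},&\ket{100}&\to-\ket{100},\nonumber\\
\ket{011}&\to-\ket{011},&\ket{010}&\to\ii\ket{010}.
\end{align}
These are the logical states $00$, $01$, $10$, and $11$, so the operation is $\ii\,\text{diag}(1,\ii,\ii,1)$. Applying $\text{diag}(1,-\ii)$ to both logical qubits turns it into CPHASE. The number of steps is fixed, which completes the proof of Eq.~\eqref{eq:main}.

\subsection{Circuits}
Consider a circuit of $M$ such gates on at most $M$ logical qubits, to be run with total error $\epsilon$. Let $\Lambda=\ln(M/\epsilon)$ and $\xi=c/\sqrt{\ln(2+\Lambda)}$. Take the smallest even $N\ge4$ for which the bound~\eqref{eq:main} is below $\epsilon/2M$. Then $N=O(1+\Lambda)$, and condition~\eqref{eq:cond} holds for small $c$. Preparation and computation together have error at most $\epsilon$. For small $\xi$ the gate time is at most $\gamma^{-1}(C\xi)^{-N}$, which is polynomial in $M/\epsilon$ by the choice of $N$.

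For comparison, a gate error of order $(\xi/N)^3$ requires $N/\xi\gtrsim(M/\epsilon)^{1/3}$. Here $N/\xi$ is polylogarithmic in $M/\epsilon$.

\subsection{Limits on error and speed}
Our gates become slower as they become more accurate. An error proportional to the inverse gate time was found for a particular waveguide protocol in Ref.~\cite{Rub24}. We show that a trade-off of this form holds for every sequence of ring-uniform shifts.

Take four rings with any $\xi\le1$ and any $D\ge\xi$. Allow the $\beta_a(t)$ to be arbitrarily strong and fast. Suppose a logical product state is mapped in time $T$ to a maximally entangled logical state, with infidelity $\epsilon\le0.1$. Then
\begin{align}
\label{eq:lower}
\epsilon T\ge\frac{c\,\xi^{12}}{\gamma N^{18}},\qquad\epsilon\ge(c\xi)^{N/2+9}.
\end{align}

Represent the no-jump state by a symmetric two-particle wave function $\psi_{ij}$ with $\psi_{ii}=0$. Let $h=\Xi+\beta$ be the one-particle Hamiltonian, $\mathsf H=h\otimes1+1\otimes h$, and $\Pi_d$ the projector onto $i=j$. Then
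\begin{align}
\ii\dot\psi=\mathsf H\psi-\zeta,\qquad\zeta=\Pi_d\mathsf H\psi.
\end{align}
The contact term $\zeta$ is the only interaction between the excitations. Let $\Pi_0$ project the first particle onto the modes $\ell=0$, and let $\gamma_0$ be the smallest eigenvalue of $\gamma^{(0)}$. The norm $\|\psi\|^2$ decays at a rate of at least $2\gamma_0\|\Pi_0\psi\|^2$. A jump lowers the excitation number for good, so
\begin{align}
\label{eq:loss}
2\gamma_0\int_0^T\|\Pi_0\psi\|^2dt\le\epsilon.
\end{align}

Let $\chi(t)$ solve $\ii\dot\chi=\mathsf H^\dagger\chi$, with $\chi(T)$ the target state, so that $\|\chi(t)\|\le1$. Put $\mathcal E=N\Pi_0\Pi_d$. Since $\Pi_d\Pi_0\Pi_d=\Pi_d/N$, we have $\|\mathcal E\|=\sqrt N$ and $\langle\mathcal E\chi|\zeta\rangle=\langle\chi|\zeta\rangle$. The contact term therefore cancels in
\begin{align}
\label{eq:cancel}
\frac{d}{dt}\langle\chi-\mathcal E\chi|\psi\rangle=-\ii\big\langle[\mathcal E,\mathsf H^\dagger]\chi\big|\Pi_0\psi\big\rangle,
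\end{align}
where we used $[\Pi_0,\mathsf H^\dagger]=0$. The shifts commute with both projectors, so the commutator has norm at most $4\sqrt N\|\Xi\|$, whatever their strength.

The term $\langle\mathcal E\chi|\psi\rangle$ vanishes at both ends, because $\Pi_0\psi(0)=0$ and $\Pi_d\chi(T)=0$. As a matrix, $\psi(0)$ has rank two, and evolution under $\mathsf H$ alone does not increase its rank or norm. The target has four singular values equal to $\frac12$. Hence $|\langle\chi(0)|\psi(0)\rangle|\le1/\sqrt2$. Integrating Eq.~\eqref{eq:cancel} and using Eq.~\eqref{eq:loss},
\begin{align}
\label{eq:trade}
\sqrt{1-\epsilon}\le\frac1{\sqrt2}+4\|\Xi\|\sqrt{\frac{N\epsilon T}{2\gamma_0}}.
\end{align}

Row sums give $\|\Xi\|\le CN\gamma/\xi^3$. To bound the linewidths, take a unit vector $(e_a)$ and $0\le\ell\le m$. By Eq.~\eqref{eq:gam}, the expectation of $\gamma^{(\ell)}$ is at least
\begin{align}
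\frac{3\gamma N}{4}\int_{-1}^1q^2J_\ell(qR)^2\Big|\sum_{a=1}^4e_a\ee^{\ii\mu aD}\Big|^2d\mu.
\end{align}
Put $x=\min\{R,(\ell+1)/2\}$ and keep only $x/2\le qR\le x$ with $\mu\ge0$. This interval has length at least $3/(8N^2)$. On it $q\ge1/(2N)$, and $J_\ell(qR)\ge\frac12(c\xi)^\ell$ by Eq.~\eqref{eq:Jlow}.

The last factor is the squared modulus of a cubic polynomial in $\ee^{\ii\mu D}$. Lagrange interpolation at four equally spaced points shows that its mean is at least $c\delta^6$ over any interval of $\mu D$ with length at least $\delta$, for $\delta\le1$. Taking $\delta=c\xi/N^2$,
\begin{align}
\gamma^{(\ell)}\ge c\gamma(c\xi)^{2\ell}\xi^6N^{-15}.
\end{align}
The case $\ell=0$, inserted in Eq.~\eqref{eq:trade}, gives the first bound in Eq.~\eqref{eq:lower}. The smallest collective rate obeys $\gamma_{\min}\ge\gamma(c\xi)^{N+6}$. Since $\epsilon\ge1-\ee^{-2\gamma_{\min}T}$ and $\epsilon\le0.1$, we have $\epsilon\ge\gamma_{\min}T$. Multiplying the two inequalities gives the second bound.

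The optimal order in $\xi$ for this task thus lies between $(N+3)/2$ and $N/2+9$. Other geometries, and controls that resolve single qubits, are not covered by this argument.

\section{Conclusion}
We have shown that a stack of rings of dipole-coupled qubits, operated by one global gradient, performs a universal set of gates with an error that is exponentially small in the size of a ring. The bound includes all couplings and all emission, and grows only polynomially with the number of logical qubits. For two logical qubits and ring-uniform shifts, its exponent is optimal up to an additive constant.

The result concerns scaling within the master equation~\eqref{eq:me}, which neglects propagation delays. We have not evaluated $c_0$ or $C$, and so claim no particular fidelity at the separations considered in Ref.~\cite{Bro07}. The geometry is also assumed exact. A perturbation $\delta H$ adds at most $\|\delta H\|T$ to the error of a gate of duration $T$. A precision that is polynomial in the target error therefore suffices, but this is exponentially demanding in $N$. Independent dephasing and nonradiative decay are not suppressed by the encoding, and must be slow compared to the gates.

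\begin{thebibliography}{99}
\bibitem{Kem01}
J. Kempe, D. Bacon, D. A. Lidar, and K. B. Whaley, Phys. Rev. A \textbf{63}, 042307 (2001).
\bibitem{Kar07}
R. I. Karasik, K.-P. Marzlin, B. C. Sanders, and K. B. Whaley, Phys. Rev. A \textbf{76}, 012331 (2007).
\bibitem{Bro07}
P. G. Brooke, arXiv:quant-ph/0703081 (2007).
\bibitem{Rus21}
C. C. Rusconi, T. Shi, and J. I. Cirac, arXiv:2107.00566 (2021).
\bibitem{Sha24}
F. Shah, T. L. Patti, O. Rubies-Bigorda, and S. F. Yelin, arXiv:2306.08555 (2023).
\bibitem{Pau16}
V. Paulisch, H. J. Kimble, and A. Gonz\'alez-Tudela, New J. Phys. \textbf{18}, 043041 (2016).
\bibitem{Ase17}
A. Asenjo-Garcia, M. Moreno-Cardoner, A. Albrecht, H. J. Kimble, and D. E. Chang, Phys. Rev. X \textbf{7}, 031024 (2017).
\bibitem{Mor19}
M. Moreno-Cardoner, D. Plankensteiner, L. Ostermann, D. E. Chang, and H. Ritsch, arXiv:1901.10598 (2019).
\bibitem{Sch23}
V. Scheil, R. Holzinger, M. Moreno-Cardoner, and H. Ritsch, arXiv:2301.07756 (2023).
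\bibitem{Bac01}
D. Bacon, K. R. Brown, and K. B. Whaley, Phys. Rev. Lett. \textbf{87}, 247902 (2001).
\bibitem{Blo20}
A. Cidrim \emph{et al}., Phys. Rev. Lett. \textbf{125}, 073601 (2020);
L. A. Williamson, M. O. Borgh, and J. Ruostekoski, {\it ibid}. \textbf{125}, 073602 (2020).
\bibitem{Ben03}
S. C. Benjamin and S. Bose, Phys. Rev. Lett. \textbf{90}, 247901 (2003).
\bibitem{XY}
L.-A. Wu and D. A. Lidar, arXiv:quant-ph/0109078 (2001);
J. Kempe and K. B. Whaley, arXiv:quant-ph/0112014 (2001);
D. J. Brod and A. M. Childs, arXiv:1308.1463 (2013).
\bibitem{Leh70}
R. H. Lehmberg, Phys. Rev. A \textbf{2}, 883 (1970).
\bibitem{Wat44}
G. N. Watson, {\it A Treatise on the Theory of Bessel Functions}, 2nd ed. (Cambridge University Press, Cambridge, England, 1944).
\bibitem{SW66}
J. R. Schrieffer and P. A. Wolff, Phys. Rev. \textbf{149}, 491 (1966).
\bibitem{Jen18}
H. H. Jen, M.-S. Chang, and Y.-C. Chen, arXiv:1801.00559 (2018).
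\bibitem{Rub24}
O. Rubies-Bigorda, S. J. Masson, S. F. Yelin, and A. Asenjo-Garcia, arXiv:2410.03325 (2024).
\end{thebibliography}
\end{document}
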